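\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\blacktriangleleft$}}{\end{proof}}

\numberwithin{equation}{section}
\newcommand*\nume{\mathrm{e}}

\title[Powers of Hamilton cycles under geometric perturbation: a short proof]{A short proof of the threshold for powers of Hamilton cycles in dense graphs perturbed by a random geometric graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Espuny D\'iaz and Hyde proved that, if $H_n$ has $n$ vertices and minimum degree at least $\alpha n$, then its union with a random geometric graph $G^d(n,r)$ a.a.s.\ contains the $k$-th power of a Hamilton cycle, provided that $r\geq(C/n)^{1/d}$ for a suitable constant $C=C(d,k,\alpha)$.
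We give a short, self-contained proof of this theorem.
It uses only that $G^d(n,r)$ contains a random partition of the vertices into few cliques.
As a consequence, the theorem holds for points drawn from an arbitrary distribution on the unit cube.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Randomly perturbed graphs}

A randomly perturbed graph is the union of a given graph and a random graph with the same vertices.
The model goes back to Bohman, Frieze and Martin~\cite{BFM03}.
They showed that adding a linear number of random edges to a graph of linear minimum degree creates a Hamilton cycle asymptotically almost surely (a.a.s.), although neither graph need be connected by itself.
Most later work concerns binomial random perturbations, but other sources of randomness have been studied too.
Espuny D\'iaz and Gir\~ao~\cite{EG23} considered random regular graphs, and Mao, Yuan and Zhou~\cite{MYZ26} determined the minimum degree threshold for Hamiltonicity after the addition of a random clique factor.

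\subsection{Random geometric graphs}

Place the vertices $1,\ldots,n$ at independent uniformly random points of $[0,1]^d$, and join two of them whenever their Euclidean distance is at most $r$.
This gives the \emph{random geometric graph} $G^d(n,r)$.
It becomes Hamiltonian when $r$ is of order $(\log n/n)^{1/d}$; see~\cite{DMP07,BBKMW11,MPW11} for much more precise results.
Espuny D\'iaz~\cite{Espuny21} showed that the logarithm can be dropped if one adds a graph $H_n$ on the same vertex set with linear minimum degree.
Here and below, $H_n$ is fixed before the points are drawn.

Given $\alpha$, a function $r^*=r^*(n)$ is a \emph{$G^d(n,r)$-perturbed threshold} for an increasing property if two conditions are met.
First, when $r=\omega(r^*)$, the graph $H_n\cup G^d(n,r)$ a.a.s.\ has the property for every sequence of $n$-vertex graphs with $\delta(H_n)\geq\alpha n$.
Second, for some such sequence, it a.a.s.\ lacks the property whenever $r=o(r^*)$.

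\subsection{Powers of Hamilton cycles}

A graph contains the \emph{$k$-th power of a Hamilton cycle} if its vertices have a cyclic ordering in which each vertex is adjacent to the next $k$.
By a theorem of Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS98}, minimum degree $kn/(k+1)$ forces such an ordering when $n$ is large.
Binomial perturbations were studied, for instance, in~\cite{DRRS20,BPSS24}.
For geometric perturbations, Espuny D\'iaz and Hyde~\cite{EH22} found the threshold in the whole range of $\alpha$ below $k/(k+1)$.

\begin{theorem}[\cite{EH22}]\label{thm:threshold}
Let $d$ and $k$ be positive integers and let $0<\alpha<k/(k+1)$.
Then containing the $k$-th power of a Hamilton cycle has $G^d(n,r)$-perturbed threshold $n^{-1/d}$.
\end{theorem}

The substance of this result is the upper bound, which they proved in the following stronger form.

\begin{theorem}[\cite{EH22}]\label{thm:kpower}
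Given positive integers $d,k$ and $\alpha\in(0,1)$, there is a constant $C$ with this property.
If $H_n$ is an $n$-vertex graph with $\delta(H_n)\geq\alpha n$ and $r\geq(C/n)^{1/d}$, then a.a.s.\ $H_n\cup G^d(n,r)$ contains the $k$-th power of a Hamilton cycle.
\end{theorem}

The proof in~\cite{EH22}, which is the only earlier one we know of, cuts the cube into small cells and studies the graph formed by touching cells that hold many points.
It bounds the number of components of this graph, traverses a spanning tree of each component to obtain a power of a cycle, and merges these cycles along a further tree.
Two evolving families of forbidden cells keep the different operations compatible.

We show that all the steps after the cutting can be avoided.
We never use an edge of $G^d(n,r)$ between different cells, so the natural setting is the following.
Let $\mu$ be a probability distribution on $\{1,\ldots,m\}$.
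Give each of $n$ vertices an independent label with distribution $\mu$, and let $K(n,\mu)$ be the graph in which two vertices are adjacent when their labels agree.

\begin{theorem}\label{thm:labels}
Given a positive integer $k$ and $\alpha\in(0,1)$, there is $\varepsilon>0$ with this property.
If $H_n$ is an $n$-vertex graph with $\delta(H_n)\geq\alpha n$ and $\mu$ is any distribution on $m\leq\varepsilon n$ labels, then a.a.s.\ $H_n\cup K(n,\mu)$ contains the $k$-th power of a Hamilton cycle.
\end{theorem}

The idea is to partition the vertices into few cliques and visit them in an \emph{arbitrary} order.
In each clique we fix $2k$ vertices with many common neighbours, to serve as its entrance and exit.
To pass from one clique to the next, we borrow $2k$ suitable vertices with a common label from anywhere in the graph.
Borrowing does no harm, since what is left of a clique is still a clique.
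One greedy choice per clique then produces the whole cycle.

Several ingredients are taken from earlier work.
The division into cells is standard~\cite{DMP07,BBKMW11,MPW11}.
Lemma~\ref{lem:popular} is the counting argument of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST54}; it appears in~\cite{EH22}, as does the use of $2k$-sets split into halves.
Attaching each vertex of a poorly populated cell to a clique in its neighbourhood is the absorption idea of~\cite{Espuny21,EH22}.
Joining prescribed ends greedily by short paths is familiar from the method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS06}.
The simplification comes from the way the cliques are joined.
The only result that we use without proof is Hoeffding's inequality.

\subsection{Applications}

The consequences of Theorem~\ref{thm:kpower} given in~\cite{EH22}, for $F$-factors, $2$-universality and graphs of bounded bandwidth, require only its statement.
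Since $\mu$ is arbitrary in Theorem~\ref{thm:labels}, they all extend to non-uniform points, by the following corollary.

\begin{corollary}\label{cor:general}
Theorem~\ref{thm:kpower} remains true if the points are drawn independently from any one probability distribution on $[0,1]^d$ and distances are measured in any $\ell_p$ norm, $1\leq p\leq\infty$.
The constant $C$ depends on neither the distribution nor $p$.
\end{corollary}

The extension to $\ell_p$ norms for uniform points was already noted in~\cite{EH22}.
We prove Theorems~\ref{thm:kpower} and~\ref{thm:labels} and Corollary~\ref{cor:general} in Section~\ref{sec:proof}, and complete the proof of Theorem~\ref{thm:threshold} in Section~\ref{sec:lower}.

\section{Preliminaries}

\subsection{Notation}

We write $[m]\coloneqq\{1,\ldots,m\}$, and a \emph{$k$-set} is a set of size $k$.
A \emph{clique} is a set of pairwise adjacent vertices, possibly empty.
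For a set $T$ of vertices of $H_n$, we denote by $N^\cap(T)$ the set of vertices adjacent to every vertex of $T$.
This notation always refers to the deterministic graph $H_n$.
An event holds \emph{a.a.s.} if its probability tends to $1$ as $n\to\infty$, with $d$, $k$ and $\alpha$ fixed.

\subsection{Hoeffding's inequality}

Hoeffding~\cite{Hoeffding63} proved that a binomial random variable $Y$ with $h$ trials satisfies $\mathbb{P}[Y\leq\mathbb{E}[Y]-xh]\leq\nume^{-2x^2h}$ for all $x>0$.
Taking $x=1/4$ gives the form we need.

\begin{lemma}\label{lem:hoeffding}
If $Y$ is binomial with $h$ trials and success probability at least $1/2$, then $\mathbb{P}[Y\leq h/4]\leq\nume^{-h/8}$.
\end{lemma}

\section{Proof of \texorpdfstring{Theorem~\ref{thm:kpower}}{Theorem 1.2}}\label{sec:proof}

Fix $k$ and $\alpha$, let $H_n$ be an $n$-vertex graph with $\delta(H_n)\geq\alpha n$, and set
\[
L\coloneqq\left\lceil\frac{4k}{\alpha}\right\rceil,\qquad
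\eta\coloneqq\frac{\alpha}{2\binom{L}{2k}},\qquad
\varepsilon\coloneqq\frac{\eta}{8L^2}.
\]
Note that $L>4k$.
Call a set $T$ of vertices \emph{popular} if $|T|=2k$ and $|N^\cap(T)|\geq\eta n$.
We start with two deterministic lemmas.

\begin{lemma}\label{lem:popular}
Every set $S$ of $L$ vertices of $H_n$ has a popular subset.
\end{lemma}

\begin{proof}
Summing the number of neighbours in $S$ over all vertices of $H_n$ gives at least $\alpha Ln$.
The vertices with fewer than $2k$ neighbours in $S$ contribute at most $2kn\leq\alpha Ln/2$ to this sum, and every other vertex contributes at most $L$.
So at least $\alpha n/2$ vertices lie in $N^\cap(T)$ for some $2k$-set $T\subseteq S$.
One of the $\binom{L}{2k}$ sets $T$ accounts for at least $\eta n$ of them.
\end{proof}

\begin{lemma}\label{lem:cliques}
Suppose that the vertices of a graph $G$ are partitioned into $m$ cliques and that $\delta(G)\geq2L^2m$.
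Then they can be partitioned into at most $Lm$ cliques, each of size at least $L$.
\end{lemma}

\begin{proof}
Call a given clique \emph{large} if it has at least $L$ vertices, and let $W$ be the union of the other given cliques.
First reserve an $L$-set in each large clique.
Then, for each $w\in W$ in turn, reserve an $L$-set $S_w$ of previously unreserved neighbours of $w$, all from one large clique.
This is always possible.
Indeed, at most $Lm$ sets are ever reserved, so $w$ has at least $2L^2m-L^2m\geq Lm$ unreserved neighbours.
Some given clique contains $L$ of them, and it is therefore large.

The required partition consists of the cliques $S_w\cup\{w\}$, for $w\in W$, and the large cliques with all the sets $S_w$ removed.
Each of these parts contains exactly one reserved set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:labels}]
Let $G\coloneqq H_n\cup K(n,\mu)$.
For $j\in[m]$, the \emph{cell} $V_j$ is the set of vertices with label $j$.
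The cells partition $V(G)$ into $m$ cliques, and the assumption $m\leq\varepsilon n$ says that
\begin{equation}\label{eq:m}
8L^2m\leq\eta n.
\end{equation}
Randomness is needed only for the following claim.

\begin{claim}\label{claim:spread}
A.a.s., for every popular set $T$ and every $J\subseteq[m]$ with $\mu(J)\geq1/2$, more than $\eta n/4$ vertices of $N^\cap(T)$ have their label in $J$.
\end{claim}

\begin{claimproof}
The popular sets are determined by $H_n$.
For fixed $T$ and $J$, the number in question is binomial with $|N^\cap(T)|\geq\eta n$ trials and success probability $\mu(J)$.
By Lemma~\ref{lem:hoeffding} and a union bound, the claim fails with probability at most $n^{2k}2^m\nume^{-\eta n/8}$.
This is at most $n^{2k}\nume^{-\eta n/10}=o(1)$, because $m\leq\eta n/40$ by~\eqref{eq:m}.
\end{claimproof}

Fix a labelling for which the conclusion of Claim~\ref{claim:spread} holds.
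We can now link any two popular sets through a single cell.

\begin{claim}\label{claim:link}
Let $T$ and $T'$ be popular, and let $X$ be any set of at most $L^2m$ vertices.
Then some cell contains disjoint $k$-sets $B\subseteq N^\cap(T)\setminus X$ and $A\subseteq N^\cap(T')\setminus X$.
\end{claim}

\begin{claimproof}
Let $J$ be the set of labels $j$ such that $V_j$ has fewer than $2k$ vertices in $N^\cap(T)\setminus X$.
By~\eqref{eq:m}, the number of vertices of $N^\cap(T)$ with label in $J$ is at most
\[
2km+|X|\leq2L^2m\leq\eta n/4.
\]
Hence $\mu(J)<1/2$ by Claim~\ref{claim:spread}.
The set $J'$ defined in the same way from $T'$ also has $\mu(J')<1/2$, so there is a label $j\notin J\cup J'$.
The cell $V_j$ has at least $2k$ vertices in each of $N^\cap(T)\setminus X$ and $N^\cap(T')\setminus X$, and we choose first $B$ and then $A$ among them.
\end{claimproof}

We have $\delta(G)\geq\alpha n\geq\eta n\geq2L^2m$.
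Thus Lemma~\ref{lem:cliques} partitions $V(G)$ into cliques $Q_1,\ldots,Q_t$ of size at least $L$, where $t\leq Lm$; we read their indices modulo $t$.
By Lemma~\ref{lem:popular}, each $Q_i$ contains a popular set $T_i$, which we split into two $k$-sets $T_i^-$ and $T_i^+$.

For $i=1,\ldots,t$ in turn, use Claim~\ref{claim:link} to choose disjoint $k$-sets
\[
B_i\subseteq N^\cap(T_i)\qquad\text{and}\qquad A_{i+1}\subseteq N^\cap(T_{i+1})
\]
which lie in a common cell and avoid $T_1,\ldots,T_t$ and all the sets chosen at earlier steps.
The claim applies because there are never more than $4kt\leq L^2m$ vertices to avoid.
Let $R_i$ consist of the vertices of $Q_i$ that lie in none of the sets $A_j$, $T_j$, $B_j$ with $j\in[t]$.
Then every vertex appears exactly once in the cyclic sequence
\[
A_1\,T_1^-\,R_1\,T_1^+\,B_1\;\;A_2\,T_2^-\,R_2\,T_2^+\,B_2\;\;\cdots\;\;A_t\,T_t^-\,R_t\,T_t^+\,B_t,
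\]
where each set is listed in any order.

For every $i$, the four sets
\[
A_i\cup T_i^-,\qquad T_i^-\cup R_i\cup T_i^+,\qquad T_i^+\cup B_i,\qquad B_i\cup A_{i+1}
\]
are cliques of $G$.
Indeed, the second lies in $Q_i$ and the fourth lies in a cell, while the first and third are cliques because $A_i$ and $B_i$ are cliques contained in $N^\cap(T_i)$.
These sets are intervals that cover the cyclic sequence, and the last $k$ vertices of each are the first $k$ vertices of the next.
So any $k+1$ consecutive vertices lie in one of them, and the sequence gives the $k$-th power of a Hamilton cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kpower} and Corollary~\ref{cor:general}]
Let $C\coloneqq(2d)^d/\varepsilon$.
For $n\geq1/\varepsilon$, put $s\coloneqq\lfloor(\varepsilon n)^{1/d}\rfloor\geq(\varepsilon n)^{1/d}/2$.
Partition $[0,1]^d$ into $m\coloneqq s^d\leq\varepsilon n$ cubes of side $1/s$, assigning boundary points in any fixed way, and label each vertex by the cube that contains it.
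The labels are independent and have a common distribution $\mu$.
In any $\ell_p$ norm, two vertices with the same label are at distance at most
\[
d/s\leq2d(\varepsilon n)^{-1/d}=(C/n)^{1/d}\leq r.
\]
The geometric graph therefore contains $K(n,\mu)$, and Theorem~\ref{thm:labels} applies.
\end{proof}

\begin{remark}
The constant is explicit.
Since $L\leq5k/\alpha$ and $\binom{L}{2k}\leq(\nume L/(2k))^{2k}\leq(7/\alpha)^{2k}$, the proof gives $C\leq2(2d)^dk^2(7/\alpha)^{2k+3}$.
\end{remark}

\section{Threshold lower bound}\label{sec:lower}

As in~\cite{EH22}, the lower bound rests on the fact that $G^d(n,r)$ has a sublinear number of edges when $r=o(n^{-1/d})$.
We combine this with the usual obstruction, a large independent set.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Theorem~\ref{thm:kpower} covers the case $r=\omega(n^{-1/d})$, so let $r=o(n^{-1/d})$.
Obtain $H_n$ from the complete graph by deleting all edges inside a set $I$ of $\lfloor(1-\alpha)n\rfloor$ vertices.
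For large $n$ we have $\delta(H_n)=n-|I|\geq\alpha n$.

Define $\gamma>0$ by $1-\alpha=1/(k+1)+2\gamma$.
Two given vertices are adjacent in $G^d(n,r)$ with probability at most $(2r)^d=o(1/n)$.
By Markov's inequality, $G^d(n,r)$ a.a.s.\ has at most $\gamma n$ edges.
In that case, removing from $I$ one endpoint of each edge inside $I$ leaves an independent set of $H_n\cup G^d(n,r)$ of size at least $(1-\alpha-\gamma)n-1$, which exceeds $n/(k+1)$ for large $n$.
However, along the $k$-th power of a Hamilton cycle, each vertex of an independent set is followed by $k$ vertices outside that set, so independent sets have size at most $n/(k+1)$.
Hence a.a.s.\ $H_n\cup G^d(n,r)$ does not contain the $k$-th power of a Hamilton cycle.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBKMW11}
J.~Balogh, B.~Bollob\'as, M.~Krivelevich, T.~M\"uller and M.~Walters, Hamilton cycles in random geometric graphs, \emph{Ann. Appl. Probab.} \textbf{21} (2011), 1053--1072.

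\bibitem{BFM03}
T.~Bohman, A.~Frieze and R.~Martin, How many random edges make a dense graph Hamiltonian?, \emph{Random Structures Algorithms} \textbf{22} (2003), 33--42.

\bibitem{BPSS24}
J.~B\"ottcher, O.~Parczyk, A.~Sgueglia and J.~Skokan, The square of a Hamilton cycle in randomly perturbed graphs, \emph{Random Structures Algorithms} \textbf{65} (2024), 342--386.

\bibitem{DMP07}
J.~D\'iaz, D.~Mitsche and X.~P\'erez, Sharp threshold for Hamiltonicity of random geometric graphs, \emph{SIAM J. Discrete Math.} \textbf{21} (2007), 57--65.

\bibitem{DRRS20}
A.~Dudek, C.~Reiher, A.~Ruci\'nski and M.~Schacht, Powers of Hamiltonian cycles in randomly augmented graphs, \emph{Random Structures Algorithms} \textbf{56} (2020), 122--141.

\bibitem{Espuny21}
A.~Espuny D\'iaz, Hamiltonicity of graphs perturbed by a random geometric graph, arXiv:2102.02321 (2021).

\bibitem{EG23}
A.~Espuny D\'iaz and A.~Gir\~ao, Hamiltonicity of graphs perturbed by a random regular graph, \emph{Random Structures Algorithms} \textbf{62} (2023), 857--886.

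\bibitem{EH22}
A.~Espuny D\'iaz and J.~Hyde, Powers of Hamilton cycles in dense graphs perturbed by a random geometric graph, arXiv:2205.08971 (2022).

\bibitem{Hoeffding63}
W.~Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} \textbf{58} (1963), 13--30.

\bibitem{KSS98}
J.~Koml\'os, G.~N. S\'ark\"ozy and E.~Szemer\'edi, Proof of the Seymour conjecture for large graphs, \emph{Ann. Comb.} \textbf{2} (1998), 43--60.

\bibitem{KST54}
T.~K\H{o}v\'ari, V.~T. S\'os and P.~Tur\'an, On a problem of K.~Zarankiewicz, \emph{Colloq. Math.} \textbf{3} (1954), 50--57.

\bibitem{MYZ26}
D.~Mao, F.~Yuan and W.~Zhou, Pancyclicity of graphs perturbed by a random $F$-factor, arXiv:2606.02160 (2026).

\bibitem{MPW11}
T.~M\"uller, X.~P\'erez-Gim\'enez and N.~Wormald, Disjoint Hamilton cycles in the random geometric graph, \emph{J. Graph Theory} \textbf{68} (2011), 299--322.

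\bibitem{RRS06}
V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi, A Dirac-type theorem for $3$-uniform hypergraphs, \emph{Combin. Probab. Comput.} \textbf{15} (2006), 229--251.

\end{thebibliography}

\end{document}
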